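\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\At}{\tilde{\mathbf{A}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sparse Recovery with Minimal Expansion\\ by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the recovery of a sparse non-negative vector from measurements
taken by a sparse matrix. Khajehnejad, Dimakis, Xu and Hassibi showed that a
slightly perturbed adjacency matrix of a $(k,\epsilon)$-expander of left degree
$d$ has recovery threshold $(1-\epsilon)k$, even when the expansion coefficient
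$1-\epsilon$ is only $1/d$. The known route to this theorem passes through
Hall's marriage theorem, determinants and the zero sets of polynomials.

We give a short, self-contained proof that uses none of these. The rows of the
matrix are chosen one at a time, each outside finitely many hyperplanes, and the
theorem follows by counting dimensions. We also treat vectors with exactly
$(1-\epsilon)k$ nonzero entries, which the original statement includes but its
proof misses. They are recovered for every fixed $d$ and $\epsilon<1-1/d$ once
$k$ is large, and examples show that some restriction is needed.
\end{abstract}

\section{Introduction}

We consider an unknown vector $\x\geq 0$ in $\mathbb{R}^n$ with few nonzero
entries, observed through $m<n$ linear measurements $\y=\A\x$. The matrix $\A$
may have only $d$ nonzero entries per column. The question is what the bipartite
graph of these entries must look like for $\y$ to determine $\x$.

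For dense random matrices, Donoho and Tanner \cite{DT} computed thresholds for
the recovery of non-negative vectors by $\ell_1$ minimization. Bruckstein et
al.~\cite{BEZ} observed that a sparse vector can even be the only non-negative
solution. For sparse $0$-$1$ matrices the standard guarantees call for strong
expansion. Berinde et al.~\cite{BGIKS} use expansion coefficients close to one,
and Wang et al.~\cite{WXT} need a coefficient above $(\sqrt5-1)/2$ in the
non-negative case. Khajehnejad et al.~\cite[Theorem 3.5]{KDXH} discovered that
the coefficient $1/d$ is enough if the nonzero entries may be perturbed. This is
the theorem we reprove.

The substance of their proof is that a generic perturbation has large complete
(Kruskal) rank. This step is only sketched in the preprint \cite{KDXH}. Written
out, it has three parts. Hall's theorem gives a matching for each small set of
columns. The matching shows that a certain minor is a nonzero polynomial in the
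entries. Finally, the zero sets of all these polynomials can be avoided at once.
The rank is then converted into a bound on the negative support of null vectors,
and that bound into recovery. Petra and Schn\"orr \cite[Section 3.2]{PS} follow
the same route. The recent treatment of the rank statement over finite fields by
Han et al.~\cite[Theorem 1]{HYH} also uses Hall's theorem and random evaluation.

\medskip
\noindent\textbf{Contributions of this paper.}
We replace the three parts by one observation: the rows can be chosen so that
each equation touching the support of a null vector removes a dimension from the
solutions on that support. The support therefore has fewer neighbors than
elements, which is all that recovery requires. The whole proof consists of
Lemma~\ref{lem:rows} and Theorem~\ref{thm:main}. It assumes only that a proper
subspace has smaller dimension and that finitely many hyperplanes do not cover
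an open box. The remaining sections, which the proof does not need, discuss the
boundary case and rederive the thresholds and the noiseless algorithm of
\cite{KDXH}.

Several ingredients are due to others. The use of non-negativity to confine a
null vector to the rows touched by the signal is from \cite{KDXH}. The idea that
linear algebra can stand in for matching arguments goes back to Edmonds
\cite{Edmonds}, who worked with matrices of indeterminates. The conclusion of
Lemma~\ref{lem:rows} can also be deduced from his results and a known fact on
cyclic sets of transversal matroids (see \cite[Corollary 2.3]{Bonin}); what we
contribute is its direct proof. Choosing vectors in turn so as to avoid
hyperplanes is a standard device, used for instance in network coding
\cite{Jaggi}. The averaging step for the boundary case is a simple relative of
the size-expansion tradeoff of Chen et al.~\cite{CCLO}.

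\section{Problem Formulation}

Let $\A$ be an $m\times n$ matrix of zeros and ones with $d\geq1$ ones in each
column. For a set $T$ of columns, $\Gamma(T)$ denotes its set of neighbors, that
is, the rows having a one in some column of $T$.

\begin{definition}
Let $k$ be a positive integer and $0\leq\epsilon\leq 1-\frac1d$. We call $\A$ a
$(k,\epsilon)$-expander if $|\Gamma(T)|\geq(1-\epsilon)d|T|$ whenever
$|T|\leq k$.
\end{definition}

The range of $\epsilon$ is the one in \cite[Lemma 3.6]{KDXH}, from which the
original theorem is deduced. It ensures that $|\Gamma(T)|\geq|T|$ for
$|T|\leq k$. The extreme case $\epsilon=1-\frac1d$ is \emph{minimal expansion}.

\begin{definition}
For $0<\delta<1$, a $\delta$-perturbation of $\A$ is a matrix $\At$ obtained by
replacing each one with a number in $(1-\delta,1+\delta)$. It is balanced if all
its columns sum to $d$.
\end{definition}

We say that $\At$ \emph{recovers} a vector $\x\geq0$ if
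\[
\{\z \mid \At\z=\At\x,\ \z\geq0\}=\{\x\}.
\]
In that case $\x$ is in particular the unique solution of the linear program
\begin{equation}\label{eq:LP}
\min_{\At\z=\At\x,\ \z\geq0}\|\z\|_1 .
\end{equation}

\section{Null Space and Minimal Expansion}

We first construct the perturbation. Expansion plays no role in this step, and
enters only when we turn to recovery.

\subsection{Null Space of Perturbed Adjacency Matrices}

\begin{lem}\label{lem:rows}
For every $0<\delta<1$, the matrix $\A$ has a balanced $\delta$-perturbation
$\At$ such that the support $T$ of every nonzero null vector of $\At$ satisfies
\begin{equation}\label{eq:contract}
|\Gamma(T)|<|T|.
\end{equation}
\end{lem}

\begin{proof}
We choose the rows of a $\frac{\delta}{3}$-perturbation in order. For each set
$T$ of columns, let $K(T)$ be the space of vectors that vanish outside $T$ and
are orthogonal to the rows chosen so far. Initially $\dim K(T)=|T|$.

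At step $i$, for every $T$ with $i\in\Gamma(T)$, pick a vector in $K(T)$ with
support exactly $T$, if there is one. Then choose row $i$ orthogonal to none of
the picked vectors. This is possible: since $i\in\Gamma(T)$, orthogonality to
such a vector is a nontrivial linear equation in the free entries of the row,
and finitely many hyperplanes do not cover an open box.

Let $\w\neq0$ be a null vector of the finished matrix, with support $T$. It
belonged to $K(T)$ all along. So at every step $i\in\Gamma(T)$ some vector was
picked from $K(T)$ and then expelled from it, lowering the dimension. At the
end,
\[
1\leq\dim K(T)\leq|T|-|\Gamma(T)|.
\]

Finally, scale each column to have sum $d$. This gives a $\delta$-perturbation
and does not change the supports of null vectors.
\end{proof}

\begin{remark}
Each row has to avoid only a set of measure zero determined by the earlier rows.
Hence independent uniform entries, followed by the scaling, give
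(\ref{eq:contract}) with probability one.
\end{remark}

\subsection{Perturbed Expanders}

By Lemma~\ref{lem:rows} the support of a null vector contracts, whereas in an
expander small sets do not. Comparing the two gives the main theorem.

\begin{thm}\label{thm:main}
Let $\A$ be a $(k,\epsilon)$-expander, let $\At$ be as in Lemma~\ref{lem:rows},
and put $r=(1-\epsilon)dk$. Then $\At$ recovers a vector $\x\geq0$ with support
$S$ in each of the following cases:
\begin{enumerate}
\item $|S|<(1-\epsilon)k$, or more generally $|\Gamma(S)|<r$;
\item $|S|=(1-\epsilon)k$, provided that $k\geq2$ and $r\geq k+d-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\At\z=\At\x$ with $\z\geq0$ and $\z\neq\x$, and let $T$ be the
support of $\z-\x$. By non-negativity, $\Gamma(\supp\z)$ and $\Gamma(S)$ both
equal the support of $\At\x$. Hence $\Gamma(T)\subseteq\Gamma(S)$. By
(\ref{eq:contract}) and expansion, $T$ has more than $k$ elements, and any $k$
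of them already have at least $r$ neighbors. Therefore
\begin{equation}\label{eq:chain}
r\leq|\Gamma(T)|\leq|\Gamma(S)|\leq d|S|,
\end{equation}
which is impossible in case 1.

In case 2, equality holds throughout (\ref{eq:chain}), so (\ref{eq:contract})
lets us take $r+1$ columns of $T$. Since $r>d$, they place $d(r+1)<(d+1)r$
nonzero entries in the $r$ rows of $\Gamma(T)$. One of these rows thus meets at
most $d$ of them. At least $r+1-d\geq k$ of the columns avoid that row, and
together they have fewer than $r$ neighbors. This contradicts expansion.
\end{proof}

The proviso in case 2 holds for all large $k$ when $d$ and $\epsilon<1-\frac1d$
are fixed. It holds for all $k,d\geq2$ when $\epsilon\leq\frac14$. In particular
we obtain the guarantees for $\frac56k$-sparse and $\frac34k$-sparse vectors
stated in \cite{KDXH} for $\epsilon=\frac16$ and $\epsilon=\frac14$.

The proof also shows that the support $T$ of any nonzero null vector has
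$|T|>|\Gamma(T)|\geq r$. So the complete rank of $\At$ is at least $r$, and the
perturbation lemma \cite[Lemma 3.4]{KDXH} comes out as a by-product.

\subsection{Necessity of the Hypotheses}

Minimal expansion is necessary, as noted in \cite{KDXH}. If $|\Gamma(T)|<|T|$,
every perturbation has a nonzero null vector supported within $T$. Its positive
and negative parts are distinct non-negative vectors with at most $|T|$ nonzero
entries and the same measurements.

We next explain the proviso in case 2. Theorem 3.5 of \cite{KDXH} is stated for
$|S|\leq(1-\epsilon)k$. Its proof shows that nonzero null vectors have at least
$(1-\epsilon)k$ negative entries, while recovery requires more than $|S|$. It
therefore establishes the strict inequality of case 1, which is also the form
used in \cite[Section 3.2]{PS}. Equality cannot be allowed unconditionally for
any degree $d$, as the following examples show.

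For $d\leq2$, the $d\times(d+1)$ all-ones matrix is a $(d,1-\frac1d)$-expander,
with $(1-\epsilon)k=1$. If $d=1$ and $\At=[\,a\ \ b\,]$ with $a\leq b$, then
$(1,0)$ is not the unique solution of (\ref{eq:LP}), whether or not $\At$ is
balanced. If $d=2$, the three columns of a balanced perturbation lie on a line.
One is a convex combination of the others, and (\ref{eq:LP}) fails again.

For $d\geq3$, let $u_1,\dots,u_d,v_1,\dots,v_d$ be the standard basis of
$\mathbb{R}^{2d}$. Take the $2d+1$ columns
\begin{gather*}
U=\sum_{i=1}^d u_i,\qquad V=\sum_{i=1}^d v_i,\qquad R=V-v_1+u_1,\\
P_i=U-u_i+v_1,\qquad Q_i=U-u_1+v_i\qquad(2\leq i\leq d).
\end{gather*}
Their span contains $U$ and all $v_1-u_i$ and $v_i-u_1$ for $1\leq i\leq d$, so
it is $\mathbb{R}^{2d}$. Up to scaling, their only linear relation is therefore
\[
\sum_{i=2}^d(P_i+Q_i)+(d-2)R=(2d-3)U+(d-1)V .
\]
It involves every column. Hence any $2d$ columns are independent, and the matrix
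is a $(2d,1-\frac1d)$-expander, with $(1-\epsilon)k=2$. By this independence and
continuity, every sufficiently small perturbation has a relation with the same
signs. Its right-hand side gives a $2$-sparse vector that is not recovered. For
a balanced perturbation all feasible points of (\ref{eq:LP}) have the same norm,
so the minimizer is not unique either.

\section{Existence of Minimal Expanders}

To obtain sparsity proportional to $n$ from Theorem~\ref{thm:main}, one needs
graphs in which sets of linear size expand. These are supplied by
\cite[Theorem 4.1]{KDXH}, which we prove in Appendix~\ref{app:prob}. Here $H$ is
the binary entropy function, and all logarithms are natural.

\begin{thm}\label{thm:exist}
Fix $0<\mu<\beta<1$ and an integer $d$ with
\begin{equation}\label{eq:threshold}
d>\frac{H(\mu)+\beta H(\mu/\beta)}{\mu\log(\beta/\mu)} .
\end{equation}
Let $m/n\to\beta$ and $k/n\to\mu$. If the supports of the columns of $\A$ are
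independent uniform $d$-subsets of the rows, then $\A$ is a
$(k,1-\frac1d)$-expander with probability $1-o(1)$.
\end{thm}

After perturbation, such a matrix recovers all non-negative vectors with fewer
than $k/d$ nonzero entries. This is the strong threshold $\mu/d$.

\subsection{Weak bound}

A typical support $S$ has fewer than $d|S|$ neighbors. Since
Theorem~\ref{thm:main} is stated in terms of $|\Gamma(S)|$, we can exploit this
without a second union bound.

\begin{cor}\label{cor:weak}
In the setting of Theorem~\ref{thm:exist}, choose $S$ independently of $\A$,
with $|S|/n\to\alpha$. If $\gamma(\alpha):=\beta(1-e^{-d\alpha/\beta})<\mu$,
then with probability $1-o(1)$ the matrix $\At$ recovers every non-negative
vector supported on $S$.
\end{cor}

\begin{proof}
A given row lies outside $\Gamma(S)$ with probability
$(1-d/m)^{|S|}\to e^{-d\alpha/\beta}$. These events have non-positive
covariances, because $\frac{m-d-1}{m-1}\leq\frac{m-d}{m}$. So $|\Gamma(S)|$ has
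mean $(\gamma(\alpha)+o(1))n$ and variance at most $m$. By Chebyshev's
inequality, $|\Gamma(S)|<k$ with probability $1-o(1)$. Now apply
Theorems~\ref{thm:exist} and~\ref{thm:main}, with $r=k$.
\end{proof}

Theorem 4.2 of \cite{KDXH} assumes that a certain exponent $F(\rho_1,\rho_2)$ is
negative. At $(\rho_1,\rho_2)=(\alpha\mu,(1-\alpha)\mu)$, that assumption says
that (\ref{eq:threshold}) holds for all $0<\mu<\gamma(\alpha)$. Since $\gamma$
is strictly increasing, Corollary~\ref{cor:weak} covers every $\alpha$ below
their weak threshold.

\section{Fast Algorithm}

The Reverse Expansion Recovery algorithm of \cite{KDXH} discards every column
that meets a zero entry of $\y=\At\x$, and solves the linear system on the
remaining set $C$ of columns. It succeeds in both cases of
Theorem~\ref{thm:main}. Indeed, $S\subseteq C$ and $\Gamma(C)=\Gamma(S)$. A
nonzero null vector with support $T\subseteq C$ would satisfy
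$\Gamma(T)\subseteq\Gamma(S)$, and this inclusion is exactly what the proof of
Theorem~\ref{thm:main} rules out. The columns in $C$ are thus independent, and
the reduced system has $\x$ as its only solution.

\section{Conclusion}

Recovery under minimal expansion rests on one property of a perturbed matrix:
the support of a null vector has fewer neighbors than elements. Choosing the
rows in turn gives this property by a count of dimensions. The boundary sparsity
$(1-\epsilon)k$ is attained as well, unless $k=1$ or $(1-\epsilon)dk<k+d-1$. In
that range we gave counterexamples for every degree, but we have not determined
all the parameters for which the boundary case fails.

\appendix

\section{Proof of Theorem \ref{thm:exist}}\label{app:prob}

We use the first moment bound of \cite{KDXH}, and handle all set sizes together
by concavity. Put $b=m/n$. For $1\leq t\leq k$, let $p_t$ be the probability
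that some $t$ columns have all their neighbors within some $t$ rows. It suffices
to show that $\sum_{t\leq k}p_t\to0$. From $\binom nt\leq e^{nH(t/n)}$ we get
\[
p_t\leq\binom nt\binom mt\Big(\frac tm\Big)^{dt}\leq e^{t\,\varphi_b(t/n)},
\]
where, for $0<\rho\leq b$,
\begin{align*}
\varphi_b(\rho)&=\frac{H(\rho)+bH(\rho/b)}{\rho}+d\log\frac\rho b\\
&=(d-2)\log\frac\rho b-\log b+g(\rho)+g(\rho/b)
\end{align*}
and
\[
g(x)=-\frac{(1-x)\log(1-x)}{x}=1-\sum_{j\geq1}\frac{x^j}{j(j+1)} .
\]
The series shows that $g$ is concave on $[0,1]$, with values in $[0,1]$.

Condition (\ref{eq:threshold}) says that $\varphi_\beta(\mu)<0$. By the second
formula for $\varphi$ this forces $d\geq3$, so $\varphi_b$ is concave. By
continuity there is a constant $c>0$ with $\varphi_b(k/n)\leq-c$ for all large
$n$. Since $\varphi_b(b)\geq0$, concavity gives $\varphi_b(\rho)\leq-c$ for all
$\rho\leq k/n$. Hence $p_t\leq e^{-ct}$ for all $t\leq k$. For each fixed $t$ we
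also have $\varphi_b(t/n)\to-\infty$, so $p_t\to0$. Dominated convergence now
gives $\sum_{t\leq k}p_t\to0$. \qed

\end{document}
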